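\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\asp}{\alpha_{\mathrm{sparse}}}
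\newcommand{\ade}{\alpha_{\mathrm{dense}}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Anomaly detection in cross-correlated data without loss of power: banded, planar and minor-free precision matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The penalised likelihood ratio for an anomalous mean in an unknown subset of $p$ correlated series is a maximum over $2^p$ subsets. Tveten, Eckley and Fearnhead approximate it from below in $O(p2^r)$ operations when the precision matrix is $r$-banded. We show that this can raise the detectable signal energy from order $\log p$ to order $\sqrt p$, and we remove the loss by approximating from above. The new statistic is at least the exact one on every data set, yet controls false alarms with a penalty of $2(1+\eps)\log p$ per variable. It costs $O(p)$ operations per segment for a narrow band. It is computable in polynomial time whenever the graph of the precision matrix is planar, or excludes any fixed minor, even after a low-rank perturbation. For every minor-free precision matrix we also show that the detection boundary for sparse anomalies is exactly Ingster's boundary for independent series, and we attain it in polynomial time. No result requires a bound on the correlations or the condition number.
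\end{abstract}

\section{Introduction}
Sensors that monitor the same piece of equipment tend to move together, and a fault often shifts the mean of only a few of them for a limited time. Modelling the cross-correlation makes such a fault easier to see, but it makes the likelihood ratio test hard to compute, since the affected series can no longer be chosen one at a time.

The CAPA-CC method of \citet{tef} resolves this by replacing the exact penalised saving $S$ with a lower bound $\tilde S$. For an $r$-banded precision matrix $\bQ$ they compute $\tilde S$ in $O(p2^r)$ operations, and their Proposition~2 bounds $S-\tilde S$ in terms of $\bQ$ and the data. Two difficulties remain. The error can be large under strong correlation, which is where modelling the correlation matters most. And spatial models have wide bands: a square lattice has $r=\sqrt p$.

Our main contribution is a statistic $\bar S$ that has neither difficulty (Theorems~\ref{thm:compute} and~\ref{thm:properties}). We enlarge the family of alternatives until it can be searched exactly, while keeping it small enough that noise does not trigger an alarm. Then $\bar S\geq S$ on every data set, so no power is lost, and the penalty needs to exceed its usual value only by a factor $1+\eps$. The cost is linear in $p$ for narrow bands. It is polynomial for all planar and minor-free graphs, with low-rank terms allowed. This includes the banded, lattice and constant correlation models in the simulations of \citet{tef}, with no need to misspecify $\bQ$. Our second contribution is the exact detection boundary for every minor-free precision matrix, over the whole sparse range, together with a polynomial-time test that attains it (Theorem~\ref{thm:boundary}).

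Computing $S$ is an instance of convex quadratic optimisation with indicator variables. The tridiagonal case takes $O(p^2)$ operations \citep{lfgk}. For fixed bandwidth there are approximation schemes whose cost grows with the condition number \citep{dk,ghl}, an exact algorithm under conditioning and margin assumptions \citep{bfgk}, and a method that is exact with high probability for a bounded spectrum and random linear coefficients \citep{fg}. The last paper also reports that the general problem is NP-hard at bandwidth two. We avoid that obstacle because we bound $S$ and do not compute it.

In regression terms, $\bQ$ is the Gram matrix of a design. The closest results without conditioning assumptions are those of \citet{kkmr}. They attain the prediction rate $k\log p$ for $k$-sparse signals when the inverse Gram matrix has bounded treewidth. When the Gram matrix has degree $d$, their algorithm takes roughly $d^k\mathrm{poly}(p)$ operations. We obtain the rate $k\log p$ for minor-free Gram matrices, whose treewidth can be of order $\sqrt p$, in a time that depends on neither $k$ nor $d$. The detection boundary for independent series is due to \citet{ingster}; see also \citet{dj}. \citet{hj} treat well-conditioned correlation matrices with decaying entries, using Cholesky whitening. To our knowledge, a sharp boundary without a conditioning assumption was not known even for banded $\bQ$.

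Our constructions build on known ideas: tree wavelets as used by \citet{kkmr}, nested dissection \citep{george}, the shifting technique of \citet{baker}, and weighted model selection \citep{bm}. The observation that joins them is that a separator of width about $q$ meets a given variable with probability about $1/q$ under a random shift. Each of the $O(\log p)$ scales therefore adds only $O(1)$ expected dimensions per anomalous variable.

Section~\ref{sec:problem} fixes the model. Section~\ref{sec:detect} develops the statistic and its guarantees, and Section~\ref{sec:boundary} gives the detection boundary. All proofs are in the Supplementary Material at the end.

\section{Problem description}\label{sec:problem}
We observe independent vectors $\bx_t\sim N(\bmu_t,\bQ^{-1})$, $t=1,\dots,n$, of dimension $p\geq2$. As in the theory of \citet{tef}, the positive definite matrix $\bQ$ is known and the baseline mean is zero. A collective anomaly is a segment $(s,e]$ on which $\bmu_t$ equals a vector $\bmu\neq\mathbf 0$. It is \emph{$k$-sparse} if $\bmu$ has at most $k$ non-zero entries.

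Write $\bQ=\bR^\top\bR$ with $\bR$ upper triangular, and let $\ba_1,\dots,\ba_p$ be the columns of $\bR$. If $\bar\bx$ is the sample mean over a segment with constant mean $\bmu$, then
\[
 \by:=\sqrt{e-s}\,\bR\bar\bx=\bth+\bxi,\qquad \bth=\sqrt{e-s}\,\bR\bmu,\qquad \bxi\sim N(\mathbf 0,\mathbf I).
\]
We call $\|\bth\|^2=(e-s)\bmu^\top\bQ\bmu$ the \emph{energy} of the anomaly. For $J\subseteq[p]$, let $E_J=\spn(\ba_i:i\in J)$. We write $\Pi_V$ for the orthogonal projection onto $V$, and $V\ominus V'$ for the orthogonal complement of $V'$ in $V$.

Two kinds of structure will be used. The \emph{graph} of a symmetric matrix has an edge for each non-zero off-diagonal pair of entries. It is \emph{$H$-minor-free} if the graph $H$ cannot be obtained from it by deletions and contractions. Planar graphs are $K_5$-minor-free, and the graphs of $r$-banded matrices are $K_{r+2}$-minor-free.

Next, consider a rooted tree with leaf set $\cC$ in which each internal node has two children. Let $\cC_v$ be the set of leaves at or below the node $v$. A symmetric matrix indexed by $\cC$ has \emph{rank-width at most $w$} on this tree if its block with rows $\cC_v$ and columns $\cC\setminus\cC_v$ has rank at most $w$ for all $v$. An $r$-banded matrix has rank-width at most $r$ on the tree that splits off one variable at a time. A constant correlation matrix has rank-width at most one. Inversion preserves rank-width, since for complementary sets $A$ and $B$,
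\begin{equation}\label{eq:inverse}
 (\bQ^{-1})_{A,B}=-(\bQ_{A,A})^{-1}\bQ_{A,B}(\bQ^{-1})_{B,B}.
\end{equation}
Running times count arithmetic operations.

\section{Detecting anomalies}\label{sec:detect}
\subsection{A single collective anomaly}
The saving of a subset $J$, which is twice its log-likelihood ratio, is $S(s,e,J)=\|\Pi_{E_J}\by\|^2$. The exact penalised saving is
\[
 S(s,e)=\max_J\,[S(s,e,J)-P(|J|)],\qquad P(k)=\min(\asp+\beta k,\ \ade),
\]
and a positive value raises an alarm. Throughout, $0<\eps\leq1$, $\psi>0$ and
\begin{equation}\label{eq:penalty}
 \beta=2(1+\eps)\log p,\qquad \asp=2(1+\eps)\psi,\qquad \ade=p+2\sqrt{p\psi}+2\psi .
\end{equation}
This is the penalty of \citet{fef} used in CAPA-CC, with its sparse part scaled by $1+\eps$.

Let $\bar\bx(J)$ be $\bar\bx$ with the entries outside $J$ set to zero. The CAPA-CC statistic $\tilde S(s,e)$ is defined like $S(s,e)$, with $\bar\bx(J)$ in place of the maximum likelihood estimate. Its savings are
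\begin{equation}\label{eq:truncated}
 \tilde S(s,e,J)=\|\by\|^2-(e-s)\,\bar\bx(J^{\mathsf c})^\top\bQ\,\bar\bx(J^{\mathsf c}).
\end{equation}
The substitution can remove all the benefit of sparsity, even for a tridiagonal $\bQ$.

\begin{proposition}\label{prop:failure}
Let $(\bQ^{-1})_{ij}=\rho^{|i-j|}$, and let the anomaly affect only the first variable. Fix $p$, the penalty and the energy. With probability tending to one as $\rho\uparrow1$,
\[
 \tilde S(s,e)=\max\big(-P(0),\ \|\by\|^2-P(p)\big).
\]
\end{proposition}

In this limit only the dense $\chi^2$ test is left. Take $\psi=\log p$ and then let $p\to\infty$. An anomaly of energy $o(\sqrt p)$ is missed with probability tending to one. The statistic defined next detects it as soon as its energy is $9\log p$.

\subsection{Approximating the savings from above}\label{sec:cover}
Put $\nu=1+\eps/4$ and $\gamma=(1+4/\eps)^{1/2}$, so that $\E\exp\{\chi^2_d/(2\nu)\}=\gamma^d$.

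\begin{definition}
A \emph{cover} for $\bQ$ is a finite list $\cV$ of subspaces of $\mathbb R^p$, each with a penalty $\pi(V)\geq0$, such that
\begin{itemize}
\item[(C1)] for every $J\subseteq[p]$ there is a $V\in\cV$ with $E_J\subseteq V$ and $\pi(V)\leq\beta|J|$;
\item[(C2)] $\sum_{V\in\cV}\gamma^{\dim V}\exp\{-\pi(V)/(2\nu)\}\leq3$.
\end{itemize}
The \emph{covering saving} is
\begin{equation}\label{eq:Sbar}
 \bar S(s,e)=\max\Big(\max_{V\in\cV}\big[\|\Pi_V\by\|^2-\pi(V)\big]-\asp,\ \ \|\by\|^2-\ade\Big).
\end{equation}
\end{definition}

The task is to find a cover over which the maximum can be computed.

\begin{theorem}\label{thm:compute}
In each of the following cases, $\bQ$ has a cover for which \eqref{eq:Sbar} and a maximising subspace can be computed exactly, for every $\by$, at the stated cost.
\begin{itemize}
\item[(a)] $\bQ$ is $r$-banded, with $r\geq1$ and $(r+1)\log(1+4/\eps)\leq\eps\log p$. The cost is $O(p)$ per segment, after $O(pr^2+npr)$ operations of preprocessing.
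\item[(b)] $\bQ$ has rank-width at most $w$ on a given tree, and $p\geq p_0(\eps)$. The cost is $(p2^w)^{C}$ with $C=C(\eps)$.
\item[(c)] $\bQ=\bQ^0+\bLam$ for given symmetric matrices such that the graph of $\bQ^0$ is $H$-minor-free and $\bLam$ has rank at most $w$, and $p\geq p_0(\eps)$. The cost is $(p2^w)^{C}$ with $C=C(\eps,H)$.
\end{itemize}
\end{theorem}

For fixed $r$, part (a) allows $\eps$ of order $\log\log p/\log p$. Parts (b) and (c) are polynomial for $w=O(\log p)$. We now describe the covers.

\subsubsection{Banded matrices}
If $\bQ$ is $r$-banded, then $\ba_j$ is supported on the \emph{window} $\{j-r,\dots,j\}\cap[p]$. Let $\cV$ consist of the coordinate subspaces of unions of disjoint windows, with penalty $\beta$ per window. Set $f(j)=y_j=0$ for $j\leq0$. The inner maximum in \eqref{eq:Sbar} is $f(p)$, where
\begin{equation}\label{eq:band}
 f(j)=\max\Big(f(j-1),\ f(j-r-1)+\sum_{i=j-r}^{j}y_i^2-\beta\Big).
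\end{equation}

\subsubsection{A dynamic program on a tree}\label{sec:tree}
Let $(\bg_i)_{i\in\cC}$ be any vectors whose Gram matrix has rank-width at most $w$ on a given tree. For a node $v$, define
\[
 G_v=\spn(\bg_i:i\in\cC_v),\qquad L_v=\{\bz\in G_v:\ \bz\perp\bg_i\text{ for all }i\notin\cC_v\}.
\]
Directly from the definition, $L_u\subseteq L_v$ if $u$ is below $v$, and $L_u\perp L_v$ if neither node is at or below the other. For a set $A$ of pairwise incomparable nodes strictly below $v$, put
\[
 N(v,A)=L_v\ominus\bigoplus_{u\in A\text{ internal}}L_u,\qquad U(v,A)=\Pi_{N(v,A)}\sum_{u\in A}G_u .
\]

A \emph{selection} is a set $T$ of non-root nodes. Its \emph{heads} are the root and the internal nodes in $T$. For a head $v$, let $A_v$ be the set of maximal members of $T$ strictly below $v$. Let $U(T)$ be the sum of the spaces $U(v,A_v)$ over all heads. For an integer $m\geq1$, call $T$ \emph{$m$-bounded} if $|A_v|\leq2m$ for every head.

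\begin{lemma}\label{lem:tree}
The spaces $U(v,A_v)$ are mutually orthogonal. If $T$ has $k_0$ leaves and $k_1$ internal nodes, then $\dim U(T)\leq k_0+wk_1$. For every $I\subseteq\cC$ there is an $m$-bounded selection, consisting of $I$ and at most $|I|/m$ internal nodes, such that $\bg_i\in U(T)$ for all $i\in I$.
\end{lemma}

Suppose that selecting the node $u$ costs $\lambda_u$. By orthogonality, the maximum of $\|\Pi_{U(T)}\by\|^2-\sum_{u\in T}\lambda_u$ over $m$-bounded selections is the value at the root of
\begin{equation}\label{eq:treeDP}
 \phi(v)=\max_{|A|\leq2m}\Big[\|\Pi_{U(v,A)}\by\|^2+\sum_{u\in A}\big(\phi(u)-\lambda_u\big)\Big],
\end{equation}
where $\phi=0$ at the leaves. For $|\cC|\leq2p$ this takes $p^{O(m)}$ operations.

\subsubsection{Minor-free graphs}\label{sec:levels}
A lattice has large rank-width, so we first decompose $\mathbb R^p$ into orthogonal levels. Let $X\subseteq[p]$ and $Y=[p]\setminus X$, and let $\cC$ consist of $Y$ and two copies $X',X''$ of $X$. A \emph{splitting of $\bQ$ along $X$} is a tree with leaf set $\cC$, together with a $Y\times\cC$ matrix $\bF$ such that
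\[
 \bF_{Y,Y}=\bQ_{Y,Y},\qquad \bF_{Y,X'}+\bF_{Y,X''}=\bQ_{Y,X}.
\]
Its \emph{width} is the largest rank of the blocks $\bF_{Y\cap\cC_v,\,\cC\setminus\cC_v}$ and $\bF_{Y\setminus\cC_v,\,\cC_v}$ over all nodes $v$.

\begin{lemma}\label{lem:split}
In case (c) there are a constant $c=c(H)\geq1$ and integer labels for some of the variables with the following property. For all integers $q\geq2$ and $o$, let $X(q,o)$ be the set of variables whose label is congruent to $o$ modulo $q$. Then $\bQ$ has a splitting along $X(q,o)$ of width at most $cq+w$, whose tree has depth at most $c\log p$. The labels and splittings are computable in polynomial time.
\end{lemma}

For a planar graph the labels are breadth-first search distances. In case (b) we label no variables, so the width bound holds with $c=1$. The depth bound is needed only in Section~\ref{sec:boundary}.

Fix an integer $2\leq q<p$. Put $q_j=2^{j-1}q$, and let $h$ be the first index with $q_h\geq p$. For an \emph{offset} $o\in[q_h]$, define
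\[
 X_0=[p],\qquad X_j=X(q_j,o)\quad(1\leq j<h),\qquad X_h=\emptyset .
\]
These sets decrease with $j$. With $Y_j=[p]\setminus X_j$, the \emph{levels} $W_j=E_{Y_j}\ominus E_{Y_{j-1}}$, $j=1,\dots,h$, form an orthogonal decomposition of $\mathbb R^p$. Level $j<h$ uses the splitting along $X_j$ from Lemma~\ref{lem:split}. Level $h$ uses $\bF=\bQ$ and any balanced tree, which gives width at most $p\leq cq_h$.

\begin{lemma}\label{lem:level}
The level $W_j$ is spanned by vectors $\bg_i$, indexed by the leaves of its tree, whose Gram matrix has rank-width at most $w_j:=6(cq_j+w)$. They are computable in polynomial time. For every $J\subseteq[p]$ there is a set $I_j$ of leaves with
\[
 \Pi_{W_j}E_J\subseteq\spn(\bg_i:i\in I_j),\qquad |I_j|=|J\cap X_{j-1}|+|J\cap X_j| .
\]
In particular, for a uniformly random offset,
\begin{equation}\label{eq:average}
 \E|I_1|\leq(1+1/q)|J|,\qquad \E|I_j|\leq3|J|/q_j\quad(j\geq2).
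\end{equation}
\end{lemma}

Thus the wide levels are seldom needed. To define the cover for cases (b) and (c), take
\begin{equation}\label{eq:parameters}
 q=\Big\lceil\frac{40}{\eps}\Big\rceil,\qquad
 m=\Big\lceil\frac1\eps\max\Big(20,\ \frac{72\nu(cq+ch+w)\log\gamma}{\log p}\Big)\Big\rceil,\qquad
 \lambda=2\nu\log(4\gamma ph).
\end{equation}
At level $j$, a selected leaf costs $\lambda$ and a selected internal node costs $\lambda+2\nu w_j\log\gamma$. The cover has two kinds of members:
\begin{itemize}
\item the spaces $E_J$ with $|J|\leq m$, with penalty $\lambda|J|$;
\item for each offset and each choice of $m$-bounded selections $T_1,\dots,T_h$, one per level, the space $\bigoplus_jU(T_j)$, with penalty $\lambda$ plus the costs of all selected nodes.
\end{itemize}
The first kind is enumerated. The second is searched by running \eqref{eq:treeDP} for each offset and level.

\subsection{Properties of the approximation}
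The next result takes the place of Proposition~2 of \citet{tef}. None of its constants depends on $\bQ$. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:properties}
For any cover, the following hold.
\begin{itemize}
\item[(i)] $\bar S(s,e)\geq S(s,e)\geq\tilde S(s,e)$ for all data and all segments.
\item[(ii)] If the mean is zero on $(s,e]$, then $\Pr(\bar S(s,e)>0)\leq4\me^{-\psi}$. If there is no anomaly, the probability of any alarm is therefore at most $4n^2\me^{-\psi}$.
\item[(iii)] If $(s,e]$ is a $k$-sparse anomaly, then $\Pr(\bar S(s,e)>0)\geq\Phi\big(\|\bth\|-\sqrt{\asp+\beta k}\,\big)$.
\item[(iv)] In the setting of (iii), let $\hat V$ maximise $\|\Pi_V\by\|^2-2\pi(V)$, and let $\hat\bmu=\bR^{-1}\Pi_{\hat V}\by/\sqrt{e-s}$. For each $x>0$, with probability at least $1-3\gamma\me^{-x}$,
\[
 0\leq\bar S(s,e)-S(s,e)\leq\beta k+3x
 \quad\text{and}\quad
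 (e-s)(\hat\bmu-\bmu)^\top\bQ(\hat\bmu-\bmu)\leq4\beta k+10x .
\]
\end{itemize}
\end{theorem}

The space $\hat V$ is found by applying the same algorithm to $\by/\sqrt2$. Neither the test nor the estimator needs to know $k$.

\subsection{Multiple anomalies}
With several anomalies, CAPA-CC maximises the total saving of disjoint segments, and prunes start-points as in PELT \citep{pelt}. Pruning is exact when the saving is subadditive up to a constant. Covering savings have this property, so they can be used in the same recursion.

\begin{proposition}\label{prop:prune}
For any cover and all $s<e<e'$, we have $\bar S(s,e')\leq\bar S(s,e)+\bar S(e,e')+\ade$.
\end{proposition}

\section{Relation to the minimax detection boundary}\label{sec:boundary}
When $\psi=o(k\log p)$, Theorem~\ref{thm:properties} detects $k$-sparse anomalies whose energy exceeds $2(1+\eps)k\log p$ by a constant factor. We now determine how far this can be lowered. Define
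\[
 \varrho^*(a)=\begin{cases}(1-\sqrt a)^2,&0\leq a\leq1/4,\\ 1/2-a,&1/4<a<1/2.\end{cases}
\]

\begin{theorem}\label{thm:boundary}
Fix a graph $H$ and a number $\varrho>0$. Let $p,k\to\infty$ with $\log k/\log p\to a\in[0,1/2)$. For each $p$, let $\bQ$ be any precision matrix with an $H$-minor-free graph. On a given segment, consider testing $\bmu=\mathbf 0$ against all $k$-sparse anomalies of energy at least $2\varrho k\log p$.
\begin{itemize}
\item[(i)] If $\varrho<\varrho^*(a)$, then for every test the sum of the size and the worst-case type II error is at least $1-o(1)$.
\item[(ii)] If $\varrho>\varrho^*(a)$, there is a randomised polynomial-time test, depending on $a$ and $\varrho$, whose worst-case power tends to one and whose size is at most $p^{-\eta+o(1)}$ for some $\eta>0$.
\end{itemize}
\end{theorem}

So, in terms of energy, all minor-free precision matrices have the same boundary, however close they are to singular. Since $\varrho^*(0)=1$, the leading constant $2$ of $\beta$ in Theorem~\ref{thm:properties}(iii) cannot be reduced for any of them. The bound on the size also permits a scan over all segments when the location is unknown and $n=p^{o(1)}$.

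Part (i) is a short reduction to Ingster's theorem. For part (ii) we use the levels of Section~\ref{sec:levels}. Centred $\chi^2$ tests detect any anomaly that has appreciable energy beyond the first level. On the first level the anomaly occupies at most about $k$ low-dimensional orthogonal subspaces out of $p^{1+o(1)}$ candidates, and a count of exceedances in independent blocks reaches the boundary.

\section{Conclusions}
Approximating the penalised saving from above retains the full power of the likelihood ratio test at any strength of correlation. It does so in linear time for narrow bands, and in polynomial time for every minor-closed class of graphs except the class of all graphs. An extension to all graphs would, by Theorem~\ref{thm:properties}(iv), give polynomial-time sparse regression at the rate $k\log p$ for arbitrary designs. There is evidence that this is impossible \citep{bdt,kkmr2}. We do not know what happens for general graphs of bounded degree.

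There are two practical limitations. The maximiser in \eqref{eq:Sbar} is a subspace, so it estimates the anomalous mean but does not directly name the affected variables. And while \eqref{eq:band} is simple to implement, the exponents in Theorem~\ref{thm:compute}(b) and (c) are large. We have not studied the statistics by simulation.

\newpage
\appendix
\begin{center}{\LARGE\bf Supplementary Material}\end{center}

\section{Proofs}
We repeatedly use the inequality of \citet[Lemma~1]{lm}:
\begin{equation}\label{eq:LM}
 \Pr\big(\chi^2_d>d+2\sqrt{dx}+2x\big)\leq\me^{-x}\qquad(x>0).
\end{equation}

\subsection{Proof of Proposition \ref{prop:failure}}
Here $\bz^\top\bQ\bz=z_1^2+\sum_{i\geq2}(z_i-\rho z_{i-1})^2/(1-\rho^2)$. Since $Q_{11}=1/(1-\rho^2)$ and the energy is fixed, $\sqrt{e-s}\,\bmu\to\mathbf 0$. Hence $\sqrt{e-s}\,\bar\bx$ converges in distribution to $(Z,\dots,Z)$ with $Z\sim N(0,1)$.

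If $\emptyset\neq J\neq[p]$, some pair of consecutive indices has exactly one member in $J$. The corresponding term of $(e-s)\bar\bx(J^{\mathsf c})^\top\bQ\bar\bx(J^{\mathsf c})$ has a numerator that converges in distribution to $Z^2$, so it tends to infinity in probability. The law of $\|\by\|^2$ does not depend on $\rho$. By \eqref{eq:truncated}, $\tilde S(s,e,J)\to-\infty$ in probability for each of these finitely many sets. The two remaining sets give the stated maximum. \qed

\subsection{Proof of Lemma \ref{lem:tree}}
The map $\bz\mapsto(\langle\bz,\bg_i\rangle)_{i\notin\cC_u}$ on $G_u$ has kernel $L_u$. Its image is the column space of an off-diagonal block of the Gram matrix. Hence
\begin{equation}\label{eq:codim}
 \dim G_u-\dim L_u\leq w .
\end{equation}

At the root, $L_v=G_v$. Expanding $L_v=N(v,A_v)\oplus\bigoplus_{u\in A_v\text{ internal}}L_u$ from the root downwards shows that the spaces $N(v,A_v)$, over all heads, form an orthogonal decomposition of $\spn(\bg_i:i\in\cC)$. So their subspaces $U(v,A_v)$ are orthogonal. A leaf in $A_v$ adds at most one dimension to $U(v,A_v)$. An internal node $u\in A_v$ adds at most $w$, by \eqref{eq:codim} and because $L_u\perp N(v,A_v)$. Each member of $T$ lies in exactly one $A_v$, which gives the dimension bound.

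Let $i\in T$ be a leaf and $v$ a head. If $i\notin\cC_v$, then $\bg_i\perp L_v$, so $\Pi_{N(v,A_v)}\bg_i=\mathbf 0$. Otherwise $i\in\cC_u$ for some $u\in A_v$, so $\Pi_{N(v,A_v)}\bg_i\in U(v,A_v)$. Summing over the heads gives $\bg_i\in U(T)$.

Given $I$, select its leaves, place a token on each, and pass the tokens towards the root. A non-root internal node that receives more than $m$ tokens is selected, and passes on one token representing itself. Otherwise it passes on what it received. No node passes on more than $m$ tokens, so none receives more than $2m$. The tokens received by a head $v$ represent $A_v$, so the selection is $m$-bounded. Each selected internal node lowers the number of tokens by at least $m$, so there are at most $|I|/m$ of them. \qed

\subsection{Proof of Lemma \ref{lem:split}}
A \emph{tree decomposition} of a graph is a tree of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Every clique then lies in a bag. The \emph{torso} of a bag is the graph it induces, with its intersection with each adjacent bag completed to a clique. A \emph{layering} assigns integers to the vertices so that adjacent vertices differ by at most one. We use two known facts.
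\begin{itemize}
\item[(F1)] There is a $c_0=c_0(H)$ such that every $H$-minor-free graph has a tree decomposition with the following properties. Adjacent bags share at most $c_0$ vertices. After deleting at most $c_0$ \emph{apex} vertices, each torso has a layering and a tree decomposition whose bags contain at most $c_0$ vertices of each layer.
\item[(F2)] A tree decomposition of an $N$-vertex graph with bags of size at most $b$ can be turned, in polynomial time, into a rooted binary one of depth $O(\log N)$ with bags of size at most $3b$ \citep{bh}.
\end{itemize}
Fact (F1) is the structure theorem of \citet{rs}, combined with the constructive bound of \citet{dmw} on the layered treewidth of almost-embeddable graphs without apices. The decomposition is computable in polynomial time \citep{dhk,gkr}. For planar graphs, a single bag, no apices and $c_0=3$ suffice \citep{dmw}.

\emph{Labels and strips.} Apply (F1) to the graph of $\bQ^0$ and root the decomposition. For a bag $B$, let $Z_B$ consist of its apex vertices and the vertices it shares with its parent. A vertex belongs to $B\setminus Z_B$ for at most one $B$. If it does, label it by its layer there.

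Fix $q$ and $o$, and let $X=X(q,o)$. A \emph{strip} of $B$ is the subgraph of its torso induced by the vertices of $B\setminus Z_B$ with labels in $[o+jq,\,o+(j+1)q]$, for some integer $j$. Each strip inherits a tree decomposition with bags of size at most $c_0(q+1)$. A vertex of $X$ lies in two strips, and we give one of its copies to each. Every other vertex is its own only copy. A clique of the torso that avoids $Z_B$ occupies at most two consecutive layers, so it lies in a bag of some strip.

\emph{A decomposition of the copies.} Process the bags $B$ from the root downwards. When $B$ is reached, one copy of each vertex shared with the parent has been designated, and these copies lie together in a bag that is already built. The other vertices of $Z_B$ are unlabelled, so they have only one copy. Join the decompositions of the strips of $B$ into one tree, using a single empty bag if $B=Z_B$. Add the chosen copies of $Z_B$ to all bags of this tree, and attach it to the bag already built. For each child $B'$ of $B$, the set $(B\cap B')\setminus Z_B$ is a clique of the torso. Hence one of the new bags contains a copy of every vertex of $B\cap B'$, and we designate those copies for $B'$.

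In the resulting tree, the bags containing any given copy form a subtree, and each bag has size at most $c_0(q+3)$. Every edge of the graph lies in some $B$, so copies of its two ends share a bag. Set $\bF^0_{Y,Y}=\bQ^0_{Y,Y}$. For an edge between $i\in Y$ and $j\in X$, place $Q^0_{ij}$ in row $i$, in the column of a copy of $j$ that shares a bag with $i$. Set all other entries to zero. We have built a tree decomposition of the graph on $\cC$ given by the non-zero entries of $\bF^0$.

\emph{The splitting.} Apply (F2), and assign each element of $\cC$ to one bag containing it. Below each bag, attach a balanced binary tree of duplicates of that bag, with one leaf for each element assigned to it. Restore the binary shape by one more duplicate where needed. Finally, remove subtrees that have no assigned leaf, and suppress nodes with one child. This gives a tree with leaf set $\cC$ and depth $O(\log p)$.

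An edge between $\cC_v$ and its complement has an end that occurs in bags both inside and outside the subtree of $v$. That end lies in the bag of $v$. So the non-zero entries of each off-diagonal block of $\bF^0$ are covered by $3c_0(q+3)$ rows and columns, and this number bounds its rank. Now take $\bF=\bF^0+[\,\bLam_{Y,Y}\ \ \bLam_{Y,X}\ \ \mathbf 0\,]$, which raises each rank by at most $w$. \qed

\subsection{Proof of Lemma \ref{lem:level}}
Write $Y=Y_j$, and let $\bF$ be the matrix of the splitting at level $j$. For $i\in\cC$, let $\mathbf f_i$ be the unique vector in $E_Y$ with $\langle\mathbf f_i,\ba_l\rangle=F_{li}$ for all $l\in Y$. Put $\bg_i=\mathbf f_i-\Pi_{E_{Y_{j-1}}}\mathbf f_i\in W_j$.

For $i\in Y$ we have $\mathbf f_i=\ba_i$. Hence $\bg_i=\Pi_{W_j}\ba_i$, which is zero when $i\in Y_{j-1}$, and these vectors span $W_j$. For $i\in X_j$ with copies $i',i''$ we have $\mathbf f_{i'}+\mathbf f_{i''}=\Pi_{E_Y}\ba_i$, and hence $\bg_{i'}+\bg_{i''}=\Pi_{W_j}\ba_i$. So $I_j$ can be taken to be $J\cap(X_{j-1}\setminus X_j)$ together with both copies of $J\cap X_j$. For $j\geq1$, a variable lies in $X_j$ for at most a fraction $1/q_j$ of the offsets. This gives \eqref{eq:average}.

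For $Z\subseteq Y$, the Gram matrix of the vectors $\Pi_{E_Z}\mathbf f_i$ is $\mathbf K(Z)=\bF_{Z,\cC}^\top(\bQ_{Z,Z})^{-1}\bF_{Z,\cC}$. The Gram matrix of the $\bg_i$ is $\mathbf K(Y_j)-\mathbf K(Y_{j-1})$. Let $A=\cC_v$, $B=\cC\setminus A$ and $b=cq_j+w$. The blocks $\bF_{Z\cap B,A}$ and $\bF_{Z\cap A,B}$ have rank at most $b$. So $\mathbf K(Z)_{A,B}$ differs by a matrix of rank at most $2b$ from
\[
 \bF_{Z\cap A,A}^\top\,\big((\bQ_{Z,Z})^{-1}\big)_{Z\cap A,\,Z\cap B}\,\bF_{Z\cap B,B}.
\]
The middle factor has rank at most $b$, by \eqref{eq:inverse} applied to $\bQ_{Z,Z}$. Each of the two matrices $\mathbf K$ therefore contributes rank at most $3b$. \qed

\subsection{Proof of Theorem \ref{thm:compute}}
\emph{Case (a).} The space $E_J$ lies in the coordinate subspace of a union of $|J|$ windows. Repeatedly choose the window ending at the largest uncovered point of this union. The chosen windows are disjoint, and each one completes the covering of at least one original window. So at most $|J|$ are chosen, which proves (C1).

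The hypothesis says that $\gamma^{r+1}\leq p^{\eps/2}$. Also $(1+\eps)/\nu\geq1+\eps/2$. Thus $\gamma^{r+1}\me^{-\beta/(2\nu)}\leq1/p$, and the sum in (C2) is at most $(1+1/p)^p\leq3$.

Computing $\bR$ and the cumulative sums of the vectors $\bR\bx_t$ costs $O(pr^2+npr)$. After that, $\by$, the cumulative sums of $y_i^2$ and the recursion \eqref{eq:band} cost $O(p)$ per segment.

\emph{Cases (b) and (c).} We first check (C2). Note that $\gamma\me^{-\lambda/(2\nu)}=1/(4ph)$. The members of the first kind contribute at most $(1+1/(4ph))^p\leq\me^{1/4}$. By the dimension bound of Lemma~\ref{lem:tree}, a member of the second kind with $N$ selected nodes contributes at most $\me^{-\lambda/(2\nu)}(4ph)^{-N}$. There are fewer than $2p$ offsets, and fewer than $4ph$ nodes for each offset. So these members contribute at most
\[
 2p\cdot\frac1{4p}\Big(1+\frac1{4ph}\Big)^{4ph}\leq\frac{\me}{2}.
\]
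The total is less than $3$.

For (C1), note that $h\leq1+\log_2p$. Hence $\lambda=(2\nu+o(1))\log p$, with an error term depending only on $\eps$ and $p$. In particular $\lambda\leq\beta$ for $p\geq p_0(\eps)$, which settles the case $|J|\leq m$.

Now let $|J|>m$. For each offset, apply Lemma~\ref{lem:tree} to the sets $I_j$ of Lemma~\ref{lem:level}. This gives a member of the cover that contains $\bigoplus_j\Pi_{W_j}E_J$, and hence $E_J$. Its penalty is at most
\[
 \lambda+\sum_{j=1}^h|I_j|\Big(\lambda+\frac{\lambda+2\nu w_j\log\gamma}{m}\Big).
\]
By \eqref{eq:average},
\[
 \E\sum_j|I_j|\leq(1+4/q)|J|,\qquad \E\sum_j|I_j|w_j\leq18(cq+ch+w)|J| .
\]
So for some offset the penalty, divided by $|J|$, is at most
\[
 \lambda\Big[\frac1m+\Big(1+\frac1m\Big)\Big(1+\frac4q\Big)\Big]+\frac{36\nu(cq+ch+w)\log\gamma}{m}
 \ \leq\ \lambda\Big(1+\frac\eps4\Big)+\frac\eps2\log p ,
\]
by \eqref{eq:parameters}. The right-hand side is at most $(2+13\eps/8+o(1))\log p$, which is below $\beta$ for $p\geq p_0(\eps)$. This proves (C1).

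The levels are orthogonal and their penalties add, so they can be optimised separately. The enumeration and all runs of \eqref{eq:treeDP} cost $p^{O(m)}$. Since $m\leq C(\eps)(c+w/\log p)$, this is the stated cost. \qed

\subsection{Proof of Theorem \ref{thm:properties}}
(i) By (C1), $S(s,e,J)-\asp-\beta|J|$ is at most the first term of \eqref{eq:Sbar}. Also $S(s,e,J)-\ade$ is at most the second term. Hence $\bar S\geq S$. The inequality $S\geq\tilde S$ holds because $S$ uses the maximum likelihood estimate.

(ii) Markov's inequality gives $\Pr(\chi^2_d>z)\leq\gamma^d\me^{-z/(2\nu)}$. By (C2) and a union bound,
\begin{equation}\label{eq:union}
 \Pr\Big(\max_{V\in\cV}\big[\|\Pi_V\bxi\|^2-\pi(V)\big]>2\nu x\Big)\leq3\me^{-x}.
\end{equation}
Since $\asp\geq2\nu\psi$, the first term of \eqref{eq:Sbar} is positive with probability at most $3\me^{-\psi}$. By \eqref{eq:LM}, the second is positive with probability at most $\me^{-\psi}$.

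(iii) Let $J$ be the support of $\bmu$, and let $Z=\langle\bth,\bxi\rangle/\|\bth\|\sim N(0,1)$. Since $\bth\in E_J$, we have $S(s,e,J)\geq(\|\bth\|+Z)^2$. The claim follows from (i).

(iv) Let $V^+=V+\spn(\bth)$. Its dimension is at most $\dim V+1$. As in \eqref{eq:union}, with probability at least $1-3\gamma\me^{-x}$,
\[
 \|\Pi_{V^+}\bxi\|^2\leq\pi(V)+2\nu x\qquad\text{for all }V\in\cV .
\]
On this event,
\[
 \|\Pi_V\by\|^2-\pi(V)\leq\|\bth\|^2+2\langle\bth,\bxi\rangle+\|\Pi_{V^+}\bxi\|^2-\pi(V)\leq S(s,e,J)+2\nu x .
\]
So the first term of \eqref{eq:Sbar} is at most $S(s,e)+\beta k+2\nu x$. The second term is at most $S(s,e)$.

For the estimator, put $\mathbf d=\Pi_{\hat V}\by-\bth\in\hat V^+$. The space $\hat V$ minimises $\|\by-\Pi_V\by\|^2+2\pi(V)$. Comparing it with the space that (C1) provides for $J$ gives $\|\bxi-\mathbf d\|^2+2\pi(\hat V)\leq\|\bxi\|^2+2\beta k$. Hence
\[
 \|\mathbf d\|^2\leq2\langle\bxi,\mathbf d\rangle+2\beta k-2\pi(\hat V)
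 \leq\tfrac12\|\mathbf d\|^2+2\|\Pi_{\hat V^+}\bxi\|^2+2\beta k-2\pi(\hat V),
\]
and so $\|\mathbf d\|^2\leq4\beta k+8\nu x$. Both claims follow because $\nu\leq5/4$. \qed

\subsection{Proof of Proposition \ref{prop:prune}}
For a fixed subspace $V$, the saving on $(s,e]$ is
\[
 \|\Pi_V\by\|^2=\max_{\bz\in V}\sum_{t=s+1}^{e}\big(2\langle\bR\bx_t,\bz\rangle-\|\bz\|^2\big).
\]
This is subadditive over adjacent segments. Regard the dense term as the subspace $\mathbb R^p$ with total penalty $\ade$. Let $V$, with total penalty $\alpha$, attain $\bar S(s,e')$. Then $\alpha\leq\ade$, since otherwise the dense term would be larger. Using $V$ on both parts gives
\[
 \bar S(s,e')\leq(\bar S(s,e)+\alpha)+(\bar S(e,e')+\alpha)-\alpha ,
\]
which proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:boundary}(i)}
We use the following result of \citet{ingster}; see \citet[Section~1.1]{dj}. Suppose $0<a'<1/2$ and $0<\varrho'<\varrho^*(a')$, and put $\omega=N^{a'-1}$. Then the total variation distance between $N$ independent draws from $N(0,1)$ and $N$ independent draws from $(1-\omega)N(0,1)+\omega N(\sqrt{2\varrho'\log N},1)$ tends to zero. The same holds for any smaller $\omega$. Indeed, replacing each draw independently by fresh noise with a suitable probability lowers $\omega$ and cannot increase the distance.

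By continuity, choose $a<a'<1/2$ and $\varrho<\varrho'<\varrho^*(a')$, and then $\varrho/\varrho'<\kappa<1$. Graphs with no $H$ minor have bounded average degree \citep{mader}. So the graph of $\bQ$ has an independent set $K$ whose size $N$ is of order $p$. The vectors $\ba_i/\|\ba_i\|$, $i\in K$, are orthonormal. Consider the prior
\[
 \bth=\sqrt{2\varrho'\log N}\sum_{i\in K}B_i\frac{\ba_i}{\|\ba_i\|},\qquad B_i\text{ independent Bernoulli}(\kappa k/N).
\]
Since $k\to\infty$, with probability tending to one this is a $k$-sparse anomaly of energy at least $2\varrho k\log p$. The coordinates of $\by$ along these vectors follow the mixture above, with $\omega=\kappa k/N\leq N^{a'-1}$. The rest of $\by$ is independent noise. So the total variation distance from the null distribution tends to zero, and the claim follows. \qed

\subsection{Proof of Theorem \ref{thm:boundary}(ii)}
Use the levels of Section~\ref{sec:levels} with $w=0$, and now take $q=m=\lceil\log\log p\rceil$. The first level depends only on the offset modulo $q$, so it has $q$ versions. Write $\cE(U)=\|\Pi_U\bth\|^2$ for the energy in a subspace $U$. All estimates below are for large $p$, and are uniform over $\bQ$ and the alternative.

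\paragraph{Pieces.}
In the tree of level $j$, put $D_v=L_v$ for a leaf, and $D_v=L_v\ominus(L_{u}\oplus L_{u'})$ for a node with children $u,u'$. These spaces are orthogonal, and $L_v$ is the sum of the $D_u$ over the subtree of $v$. We have $\dim D_v\leq2w_j$ by \eqref{eq:codim}, and $D_v\perp\bg_i$ unless $i\in\cC_v$.

Let $\cP$ be a downward path, and put $D_{\cP}=\bigoplus_{v\in\cP}D_v$. The \emph{exits} of $\cP$ are the children of its nodes that are not on $\cP$, together with its last node if that is a leaf. A \emph{piece} is a space $\Pi_{D_{\cP}}\sum_{u\in A}G_u$, where $A$ is a set of at most $m+1$ exits. For an exit $u$ off the path, $L_u\perp D_{\cP}$. So by \eqref{eq:codim} a piece has dimension at most $(m+1)w_j$. The depth is $O(\log p)$, so a subtree with $N$ leaves contains at most $Np^{o(1)}$ pieces. First-level pieces have dimension $o(\log p)$. For them, \eqref{eq:LM} gives
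\begin{equation}\label{eq:nullpiece}
 \Pr\big(\|\Pi_U\bxi\|^2>2\tau\log p\big)\leq p^{-\tau+o(1)}\qquad\text{for fixed }\tau>0 .
\end{equation}

Let $J$ be the support of $\bmu$, and let $I_j$ be as in Lemma~\ref{lem:level}. We claim:
\begin{itemize}
\item[$(*)$] For each node $v$ at level $j$, the subtree of $v$ contains a set of at most $(1+1/m)|I_j\cap\cC_v|$ mutually orthogonal pieces whose energies sum to $\cE(L_v)$.
\end{itemize}
Put $k_v=|I_j\cap\cC_v|$, and let $\Gamma$ be the union of the paths from $v$ to these $k_v$ leaves. For the other nodes $u$ in the subtree, $D_u\perp\bth$. The tree $\Gamma$ has at most $k_v$ branching nodes, and it splits into $k_v$ disjoint downward paths that end in leaves. Cut each path just below every $m$th branching node on it. This leaves at most $(1+1/m)k_v$ paths, each with at most $m+1$ exits in $\Gamma$. Every leaf of $I_j$ under the top of such a path $\cP$ lies at or below one of these exits. So the piece they define contains $\Pi_{D_{\cP}}\bth$. This proves $(*)$.

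\paragraph{The test.}
Write $\varrho^*=\varrho^*(a)$. Choose $\varrho_1\in(\varrho^*,\varrho)$ close to $\varrho^*$, and then a small $\eta>0$, so that the following hold.
\begin{itemize}
\item If $a=0$, put $\tau=1+\eta$ and $M=2p$, and require $\tau\leq\varrho_1$.
\item If $0<a\leq1/4$, put $\tau=1+\eta$ and $M=2p$, and require $0<\sqrt\tau-\sqrt{\varrho_1}<\sqrt a$.
\item If $a>1/4$, put $\tau=4\varrho^*+4\eta$ and $M=p^{2\varrho^*+\eta}$, and require $0<\sqrt\tau-\sqrt{\varrho_1}<\sqrt{\varrho^*}$ and $\eta<2a-1/2$.
\end{itemize}
In a first-level tree, the \emph{blocks} are the maximal subtrees with at most $M$ leaves. A block with root $v$ has the space $L_v$, of dimension at most $M$. The \emph{top space} is the sum of the $D_v$ over the nodes in no block. It is zero if $a\leq1/4$. If $a>1/4$, there are at most $2p/M$ such nodes at each depth, so its dimension is at most $p^{2a-\eta+o(1)}$.

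A block \emph{fires} if one of its pieces has $\|\Pi_U\by\|^2>2\tau\log p$. Different blocks fire independently, because their spaces are orthogonal. Let $\mathcal N(\by)$ be the number of blocks that fire. We reject if any of the following happens for some offset.
\begin{itemize}
\item[(T1)] A piece of any level, a block space or the top space, say $U$ with dimension $d$, has $\|\Pi_U\by\|^2>d+4\sqrt{d\log p}+8\log p$.
\item[(T2)] $a\leq1/4$ and $\mathcal N(\by)\geq1$.
\item[(T3)] $a>1/4$ and $\mathcal N(\by)-\mathcal N(\bxi')>\zeta:=p^{2a-1/2-\eta}$, where $\bxi'$ is an independent standard Gaussian vector.
\end{itemize}
There are $p^{2+o(1)}$ subspaces to examine, so the test runs in polynomial time.

\paragraph{Size.}
By \eqref{eq:LM}, (T1) has null probability at most $p^{-2+o(1)}$. By \eqref{eq:nullpiece}, the null mean $n_0$ of $\mathcal N$ is at most $p^{1-\tau+o(1)}$. There are only $q=p^{o(1)}$ first levels, so (T2) has null probability at most $p^{-\eta+o(1)}$. If $a>1/4$, then $n_0\leq\zeta^2p^{-2\eta+o(1)}$. Under the null, $\mathcal N(\by)-\mathcal N(\bxi')$ has mean zero and variance at most $2n_0$. By Chebyshev's inequality, (T3) has null probability at most $p^{-2\eta+o(1)}$.

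\paragraph{Power: reduction to the first level.}
The variable $\|\Pi_U\by\|^2$ has mean $d+\cE(U)$ and variance $2d+4\cE(U)$. By Chebyshev's inequality, (T1) rejects with probability $1-O(1/\log p)$ unless
\begin{equation}\label{eq:quiet}
 \cE(U)\leq16\big(\sqrt{d\log p}+\log p\big)\qquad\text{for every space $U$ in (T1)}.
\end{equation}
We may therefore assume \eqref{eq:quiet}.

A piece of level $j$ has dimension at most $6c(m+1)q_j\leq q_j\log p$. So $(*)$ at the root gives $\cE(W_j)\leq64|I_j|\sqrt{q_j}\log p$. By \eqref{eq:average}, the average over the offsets of
\[
 |J\cap X_1|\log p+\sum_{j\geq2}\cE(W_j)
\]
is $O(q^{-1/2}k\log p)$. Fix an offset that does not exceed the average. For this offset, $|I_1|\leq(1+o(1))k$ and $\cE(W_1)\geq(2\varrho-o(1))k\log p$. By \eqref{eq:quiet}, the top space has energy $o(k)$.

Apply $(*)$ to each block. We obtain at most $(1+o(1))k$ orthogonal pieces with total energy at least $(2\varrho-o(1))k\log p$. By \eqref{eq:quiet}, each has energy at most $32\log p$. Call one of them \emph{strong} if its energy is at least $2\varrho_1\log p$. It follows that at least $\delta k$ are strong, where $\delta=(\varrho-\varrho_1)/17$.

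The strong pieces are orthogonal, so they exceed the threshold $2\tau\log p$ independently. Projecting on the direction of $\Pi_U\bth$ shows that each does so with probability at least
\[
 \sigma:=\Phi\big(\sqrt{2\varrho_1\log p}-\sqrt{2\tau\log p}\,\big).
\]

\paragraph{Power for $a\leq1/4$.}
If $a=0$, then $\sigma\geq1/2$. If $a>0$, then $\sigma=p^{-(\sqrt\tau-\sqrt{\varrho_1})^2+o(1)}$ with $(\sqrt\tau-\sqrt{\varrho_1})^2<a$. In both cases $k\sigma\to\infty$, so (T2) rejects with probability tending to one.

\paragraph{Power for $a>1/4$.}
Here $\sigma\geq p^{-\varrho^*}\geq M^{-1/2}$. Consider a block with $b\geq1$ strong pieces. Applying \eqref{eq:quiet} to its space gives $b\leq\sqrt M$. So it fires with probability at least
\[
 1-(1-M^{-1/2})^b\geq bM^{-1/2}/2 .
\]
Its null probability of firing is at most $Mp^{-\tau+o(1)}\leq M^{-1/2}/4$. For any block, the set of $\by$ on which it does not fire is convex and symmetric. By the inequality of \citet{anderson}, shifting a centred Gaussian vector cannot increase the probability of such a set. Hence the blocks with no strong piece fire at least as often as under the null. Summing over the blocks,
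\[
 \Delta:=\E\,\mathcal N(\by)-n_0\geq\delta kM^{-1/2}/4=p^{2a-1/2-\eta/2+o(1)} .
\]
Thus $\Delta/\zeta\to\infty$ and $\Delta\to\infty$. The difference $\mathcal N(\by)-\mathcal N(\bxi')$ has mean $\Delta$ and variance at most $2n_0+\Delta$. By Chebyshev's inequality, (T3) fails to reject with probability at most $(2n_0+\Delta)/(\Delta-\zeta)^2$, which tends to zero. \qed

\end{document}
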